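# Sharp Energy and Entropy Bounds for Vlasov Gas Accretion onto Kerr–Newman Black Holes

Claude

*Autonomous unpublished manuscript*

## Abstract

We compare the particles that a black hole captures from a collisionless gas with those of the reservoir. Our results hold for neutral particles and every subextremal Kerr–Newman black hole, with no expansion in spin, charge or temperature. For any isotropic reservoir of massive particles, the captured particles have lower mean energy. For Fermi–Dirac, Maxwell–Jüttner and Bose–Einstein statistics they also have lower specific entropy. For the first two statistics, the ratio of mean kinetic energies lies strictly between $2/3$ and $1$. For the Maxwell–Jüttner gas, the energy and entropy deficits are smaller than $k_BT/2$ and $k_B/2$ at every temperature. These constants are optimal, and the last one corrects the value $3k_B/2$ recently reported for a cold gas in Schwarzschild spacetime. We also prove that the capture cross section decreases strictly with spin and with charge, for every energy and direction of incidence, and lies between its extremal Reissner–Nordström and Schwarzschild values. The accretion torque opposes the rotation at every spin.

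## I. Introduction

The theory of steady accretion began with the fluid solutions of Bondi and Michel [1]. When collisions are rare, as for dark matter or stars, the fluid must be replaced by a Vlasov gas. The accretion rate is then fixed by the set of geodesics that reach the horizon [2].

Rioseco and Sarbach gave the modern relativistic treatment for a Schwarzschild black hole [3]. It has been carried over to charged, moving and generic static black holes [4–6]. Recently Li, Cheng and Yang [7] verified the coordinate independence of the Schwarzschild model and examined the thermodynamics of the captured particles. In the low-temperature limit of a Maxwell–Jüttner gas they found a mean energy $m+k_BT$, against $m+\frac32k_BT$ in the reservoir. They also reported a specific entropy deficit of $\frac32k_B$.

For rotating black holes, Young studied capture and the resulting spin-down [8], and Will treated the capture of slow particles [9]. Following work of Li, Liu and Zhai [10], Mach, Momennia and Sarbach expressed the Kerr accretion rates as closed integrals [11, 12], and Liu treated Kerr–Newman [13]. These authors found, by slow-rotation expansion or numerical integration, that rotation lowers the mass accretion rate and that accretion slows the rotation. Karydas, Vicente and Bertone found the same trends for a moving hole [14]. For photons, Feng and Lü gave perturbative and numerical evidence that rotation shrinks the shadow [15].

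Two questions remain. The first is whether the selection of low energies seen in Ref. [7] persists at finite temperature, for quantum statistics, and with spin and charge, and how large it can be. The second is whether the trends with spin hold exactly over the whole parameter range. We know of no proof that they do.

We answer both questions. Let "acc" denote averages over captured particles and "$\infty$" averages over the reservoir. Our main result is that, for every subextremal Kerr–Newman black hole and a Maxwell–Jüttner gas at any temperature,

$$
0<\frac{\langle E\rangle_\infty-\langle E\rangle_{\rm acc}}{k_BT}
=\frac{\langle s\rangle_\infty-\langle s\rangle_{\rm acc}}{k_B}<\frac12 , \tag{1}
$$

where $s$ is the entropy per particle. Both bounds are optimal. Counterparts for other distributions are given in Eqs. (31) and (33). The exact dependence on spin is given in Eqs. (23), (25) and (27). All these results follow from one differential identity for the boundary of the capture region, Eq. (17).

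Sections II–IV set up the model. Section V determines the capture region, and Sec. VI studies its area. Sections VII and VIII derive the thermodynamic bounds, and Sec. IX concludes. We set $G=c=1$.

## II. Equations of motion for test particles in Kerr–Newman spacetime

Consider a black hole of mass $M$, spin parameter $a\ge0$ and charge $q$, with $\eta\equiv a^2+q^2<M^2$. In Boyer–Lindquist coordinates,

$$
ds^2=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\varphi)^2+\frac{\sin^2\theta}{\rho^2}\big[(r^2+a^2)d\varphi-a\,dt\big]^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2 ,
$$

where

$$
\Delta=r^2-2Mr+\eta,\qquad \rho^2=r^2+u^2,\qquad u=a\cos\theta .
$$

We also write $b=a\sin\theta$. The horizon radius $r_+$ exceeds $M$, and

$$
\Delta<(r-M)^2<\rho^2\qquad(r\ge r_+). \tag{2}
$$

A neutral particle of mass $m\geq0$ has conserved energy $E=-p_t$, angular momentum $l_z=p_\varphi$, and Carter constant $\mathcal K$ [16]. We use the variables of Refs. [11, 13],

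$$
X=\frac{l_z}{\sin\theta}-bE=Q\sin\chi,\qquad Y=p_\theta=Q\cos\chi , \tag{3}
$$

for which $\mathcal K=Q^2+m^2u^2$. The radial equation is $(\rho^2p^r)^2=R(r)$, with

$$
R=\big[E(r^2+a^2)-al_z\big]^2-\Delta(\mathcal K+m^2r^2)=(E\rho^2-bX)^2-\Delta(Q^2+m^2\rho^2). \tag{4}
$$

The first form contains only constants of motion. In the second form we may therefore freeze $(\theta,X,Y)$ at any one point of the orbit.

A particle arriving from infinity has $E>m$, momentum $p=\sqrt{E^2-m^2}$ and speed $v=p/E$. If $(\theta,X,Y)$ are frozen at their incoming values, then $\theta$ is the angle of incidence. The quantities $X/p$ and $Y/p$ are then Cartesian impact parameters, up to a translation.

## III. Equilibrium distributions and their entropy

The distribution function equals $F(E)\ge0$ on orbits that come from infinity, and vanishes elsewhere. It solves the Vlasov equation. We assume that $F$ is a function, nonzero on a set of positive measure, for which the moments used below converge. The equilibrium cases are

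$$
F=A\nu,\qquad \nu=\frac{1}{e^{(E-\mu)/k_BT}+\varepsilon}, \tag{5}
$$

with $\varepsilon=1,0,-1$ for Fermi–Dirac, Maxwell–Jüttner and Bose–Einstein statistics. In the last case $\mu<m$.

The entropy per particle at energy $E$ is $s=k_BS(\nu)/\nu$, where

$$
S(\nu)=-\nu\ln\nu-\varepsilon^{-1}(1-\varepsilon\nu)\ln(1-\varepsilon\nu).
$$

For $\varepsilon=0$ this means $S=\nu-\nu\ln\nu$, so that

$$
s=k_B+\frac{E-\mu}{T}\qquad(\varepsilon=0). \tag{6}
$$

In all three cases $S$ is strictly concave and $S(0)=0$, so $S/\nu$ decreases strictly with $\nu$. Hence $s$ increases strictly with $E$.

## IV. The conserved currents and the accretion rates

Each conserved quantity $g(E,l_z)$ defines a conserved current $\int g\,p^\mu f\,\mathrm{dvol}_x(p)$. We normalize the mass-shell measure to be $d^3p/E$ in flat space. Eliminating $p_r$ with the mass-shell constraint gives, on each radial branch,

$$
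\sqrt{-\det(g_{\mu\nu})}\;|p^r|\,\mathrm{dvol}_x(p)=dE\,dp_\theta\,dl_z=\sin\theta\,dE\,dX\,dY .
$$

Scattered orbits populate both branches equally and cancel in the flux through a sphere. Orbits that tend to a multiple root of $R$ have measure zero.

Let $\mathcal D(E,\theta)$ be the set of captured values of $(X,Y)$. The inward flux is

$$
\int_m^\infty dE\,F(E)\int d\Omega\int_{\mathcal D}g\,dX\,dY . \tag{7}
$$

The choices $g=1,E,l_z,s$ give the rates $\dot N,\dot E,\dot J,\dot S$. A change of coordinates $t\to t+h_1(r)$, $\varphi\to\varphi+h_2(r)$ alters only $p_r$, which does not appear in Eq. (7). This includes the coordinate independence of the rates checked in Ref. [7].

Let $\mathcal A(E,\theta)$ be the area of $\mathcal D$, and let $\bar{\mathcal A}(E)$ be its average over directions. The capture cross section is $\sigma=\mathcal A/p^2$. The particle accretion rate and the reservoir density are

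$$
\dot N=4\pi\int_m^\infty\bar{\mathcal A}\,F\,dE,\qquad n_\infty=4\pi\int_m^\infty Ep\,F\,dE . \tag{8}
$$

To compare the two populations we must therefore compare the weights $\bar{\mathcal A}$ and $Ep$.

## V. The limits of integration

Up to Eq. (17), we treat $u^2$, $b$ and $\eta<M^2$ as independent parameters. Equation (2) remains true.

### A. The capture region

Define

$$
\Phi(r;X,Y)=E\rho^2-bX-\sqrt{\Delta\,(Q^2+m^2\rho^2)} . \tag{9}
$$

If $R>0$ for all $r>r_+$, then $E\rho^2-bX$ cannot vanish there, and it is positive at large $r$. Thus $R>0$ throughout the exterior if and only if $\Phi>0$ there. The particle is captured when $\min_{r\ge r_+}\Phi>0$, and is not captured when this minimum is negative. The minimum exists because $\Phi\sim(E-m)r^2$ at large $r$.

For each $r$, $\Phi$ is concave in $(X,Y)$, so $\min_r\Phi$ is concave too. It is positive at the origin by Eq. (2). It tends to $-\infty$ as $Q\to\infty$, as one sees by fixing an $r$ with $\Delta>b^2$. Up to its boundary, $\mathcal D$ is therefore a bounded convex region $Q<Q_c(\chi)$, with $Q_c>0$ and

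$$
\mathcal A=\frac12\int_0^{2\pi}Q_c^2\,d\chi . \tag{10}
$$

### B. The critical radius

At a boundary point of $\mathcal D$ we have $\partial_r\Phi\to-\infty$ as $r\to r_+$. The minimum is thus attained at some $r=r_c>r_+$, where $\Phi=\partial_r\Phi=0$. Put $\omega=\sqrt{(Q^2+m^2\rho^2)/\Delta}$, which exceeds $m$ by Eq. (2). The condition $\partial_r\Phi=0$ becomes

$$
\Big(1-\frac Mr\Big)\omega+\frac{m^2}{\omega}=2E . \tag{11}
$$

Spin, charge and direction have all dropped out of this equation. It implies $(E-m^2/\omega)^2=p^2+m^2M/r$. Since $E-m^2/\omega>0$, we obtain

$$
\kappa\equiv\sqrt{p^2+\frac{m^2M}{r}}=E-\frac{m^2}{\omega},\qquad \omega=\frac{r(E+\kappa)}{r-M}. \tag{12}
$$

From now on $\kappa$ and $\omega$ denote these functions of $r$. For $r>M$ they satisfy

$$
p\le\kappa\le E,\qquad \kappa>E\sqrt{M/r}, \tag{13}
$$

and the first two inequalities are strict if $m>0$.

The condition $\Phi=0$ and the definition of $\omega$ give $bX=\xi(r_c)$ and $Q_c^2=\zeta(r_c)$, where

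$$
\xi=E\rho^2-\omega\Delta,\qquad \zeta=\omega^2\Delta-m^2\rho^2,\qquad \zeta+\omega\xi=\omega\kappa\rho^2 . \tag{14}
$$

Differentiating Eqs. (11) and (14) with respect to $r$, we find

$$
\omega'=-\frac{M\omega^2}{2\kappa r^2},\qquad \xi'=-2r\kappa+\frac{M\omega^2\Delta}{2\kappa r^2},\qquad \zeta'=-2\omega\xi' . \tag{15}
$$

Equations (2), (12) and (13) give

$$
\omega^2\Delta\le r^2(E+\kappa)^2\le4r^2E^2<4r^3\kappa^2/M .
$$

Hence $\xi'<0$ and $\zeta'>0$ throughout the exterior. On the interval where $\zeta>0$,

$$
\Big(\frac{\xi}{\sqrt\zeta}\Big)'=\frac{\omega\kappa\rho^2\,\xi'}{\zeta^{3/2}}<0 . \tag{16}
$$

The critical radius solves $\xi/\sqrt\zeta=w$, where $w\equiv b\sin\chi$. By Eq. (16) the solution is unique. By the implicit function theorem, $r_c$ and $Q_c$ are smooth functions of $(E,w,u^2,\eta)$.

### C. Variation of the critical angular momentum

We now differentiate $\Phi=0$ with respect to the parameters. The variation of $r_c$ does not contribute, because $\partial_r\Phi=0$. By Eq. (14),

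$$
Q\,\partial_Q\Phi=-bX-Q^2/\omega=-\kappa\rho^2 .
$$

The other derivatives are $\partial_E\Phi=\rho^2$, $\partial_w\Phi=-Q$, $\partial_\eta\Phi=-\omega/2$ and $\partial\Phi/\partial(u^2)=E-m^2/(2\omega)=(E+\kappa)/2$. Therefore

$$
\boxed{\ \kappa\rho^2\,d\ln Q_c=\rho^2\,dE-Q_c\,dw+\frac{E+\kappa}{2}\,d(u^2)-\frac\omega2\,d\eta\ } \tag{17}
$$

with all coefficients evaluated at $r_c$.

We also need a rough bound on $r_c$ for the physical parameters, for which $b<M$ and $\Delta\ge\rho^2-2Mr$. At $r_c$,

$$
\omega\Delta-E\rho^2=-bX\le b\,\omega\sqrt\Delta<M\omega r ,
$$

so $(1-E/\omega)\rho^2<3Mr$. On the other hand, Eqs. (12) and (13) give $1-E/\omega>\sqrt{M/r}$. Combining these inequalities yields

$$
r_c<9M,\qquad \kappa(r_c)>\frac E3,\qquad \omega(r_c)>\frac{3E}2 . \tag{18}
$$

## VI. Dependence of the cross section on energy, charge and spin

### A. Energy and charge

Equation (17) contains the relation

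$$
\frac{\partial\ln Q_c}{\partial E}=\frac{1}{\sqrt{p^2+m^2M/r_c}} . \tag{19}
$$

For $m>0$, Eqs. (13) and (18) give $\max(p,E/3)<\kappa<E$. We insert this in $\partial_EQ_c^2=2Q_c^2/\kappa$ and integrate over $\chi$ and over directions. The result is

$$
\frac2E<\frac{d\ln\bar{\mathcal A}}{dE}<\min\Big(\frac2p,\frac6E\Big). \tag{20}
$$

The same bounds hold for $\mathcal A$ at fixed $\theta$. They show that $\bar{\mathcal A}$ has a positive limit as $E\to m$ and is $O(E^2)$ at large $E$.

The charge enters only through $\eta$. By Eq. (17), $Q_c$ and hence $\sigma$ decrease strictly with $|q|$.

### B. Spin

Rotation enlarges $Q_c$ for some retrograde orbits, so no pointwise argument can control the area. We integrate by parts around the boundary of $\mathcal D$ instead.

Along the boundary only $w$ varies, and Eq. (17) gives $\kappa\rho^2\,d\ln Q_c=-bY\,d\chi$. Introduce a parameter $\tau$ by

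$$
d\tau=\frac{Q_c^2}{\omega\kappa\rho^2}\,d\chi ,
$$

so that $\tau$ increases with $\chi$. Using $\kappa\rho^2=bX+Q_c^2/\omega$, we obtain

$$
dX=Y\,d\tau,\qquad dY=-(X+b\omega)\,d\tau,\qquad d\omega=\frac{\omega'}{\xi'}\,bY\,d\tau . \tag{21}
$$

The last relation follows from $bX=\xi(r_c)$.

Now vary $a$ at fixed $M,q,E,\theta,\chi$. The operator $a\partial_a$ sends $w$, $u^2$ and $\eta$ to $w$, $2u^2$ and $2(u^2+b^2)$. Since $\omega-E-\kappa=M\omega/r$, Eq. (17) gives

$$
\kappa\rho^2\,a\,\partial_a\ln Q_c=-b(X+b\omega)-\frac{Mu^2\omega}{r_c}.
$$

By Eqs. (10) and (21),

$$
a\,\partial_a\mathcal A=b\oint\omega\,dY-Mu^2\oint\frac{\omega^2}{r_c}\,d\tau . \tag{22}
$$

Writing $\oint\omega\,dY=-\oint Y\,d\omega$ and using Eq. (21) again, we arrive at

$$
\boxed{\ \frac{\partial\mathcal A}{\partial a}=-a\oint\Big[\sin^2\theta\,\frac{\omega'}{\xi'}\,Y^2+\cos^2\theta\,\frac{M\omega^2}{r_c}\Big]d\tau<0\quad(a>0).\ } \tag{23}
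$$

The sign follows because $\omega'$ and $\xi'$ are both negative.

Thus **the capture cross section decreases strictly with spin, for every energy, charge and direction of incidence**. So do $\dot N$ and $\dot E$, for every $F$. For $m=0$ this is a statement about the area of the shadow seen by any distant observer.

As a check, set $a=q=0$ inside the integral. Then $d\tau=d\chi$, and $Q_c$ is the Schwarzschild critical angular momentum $l_0$. Also $M\omega^2=l_0^2/r_c$ and $\omega'/\xi'=1/[r_c(6M-r_c)]$. Averaging over directions gives

$$
\bar{\mathcal A}=\pi l_0^2\Big[1-\frac{2Ma^2}{r_c^2(6M-r_c)}+O(a^4)\Big], \tag{24}
$$

which is the slow-rotation result of Refs. [11, 12].

### C. The accretion torque

By Green's theorem,

$$
\mathcal A=\oint Y^2d\tau,\qquad \int_{\mathcal D}X\,dX\,dY=\oint XY^2d\tau .
$$

Equation (21) also gives $\oint(X+b\omega)Y^2d\tau=-\oint Y^2dY=0$. Since $l_z=(X+bE)\sin\theta$, the mean angular momentum of the particles captured from a uniform beam is

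$$
\overline{l_z}=-\frac{a\sin^2\theta}{\mathcal A}\oint(\omega-E)\,Y^2d\tau\ \le\ -\frac12\,aE\sin^2\theta . \tag{25}
$$

The inequality uses Eq. (18). Hence **$\dot J<0$ for every $a>0$ and every $F$**.

To first order in $a$, with $q=0$, the factor $\omega-E$ equals $E$ for slow particles and $2E$ for photons. This gives $\dot J/\dot E=-2a/3$ and $-4a/3$, in agreement with Ref. [12].

### D. Sharp bounds at fixed mass

For $a=0$ the region $\mathcal D$ is a disk, with squared radius $\min_{r>r_+}r^2(E^2r^2/\Delta-m^2)$. This equals $l_0^2$ for $q=0$. We call its value for $|q|=M$ by the name $l_*^2$. The monotonicity in $a$ and $|q|$ gives $\mathcal A\le\pi l_0^2$. We now prove $\mathcal A>\pi l_*^2$.

Consider the comparison function

$$
\Phi_*=Er^2-wQ-(r-M)\sqrt{Q^2+m^2r^2},\qquad r\ge M .
$$

As in Sec. V A, $\min_r\Phi_*$ has a unique positive zero $Q=Q_*(w)$, and $Q_*(0)=l_*$. By Eq. (17), replacing $u$ by $0$ does not increase $Q_c$. For $u=0$, Eq. (2) gives $\Phi>\Phi_*$. Therefore $Q_c>Q_*(w)$.

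Next we show that $Q_*^2$ is convex in $w$. Put $w_*=EM/\sqrt{4E^2-m^2}$. There are two cases.

- *The minimum of $\Phi_*$ lies at some $r>M$.* Then Eqs. (11)–(16) hold with $u=0$ and $\Delta=(r-M)^2$. They give $Q_*^2=r^2(p^2+2E\kappa+\kappa^2)$. The function $w=\xi/\sqrt\zeta$ decreases with $r$ and tends to $w_*$ as $r\to M$, so $w<w_*$.
- *The minimum lies at $r=M$.* Then $Q_*=EM^2/w$, and the condition $\partial_r\Phi_*\ge0$ there gives $w\ge w_*$.

The two cases thus correspond exactly to $w<w_*$ and $w\ge w_*$. Using Eqs. (15) and (16) in the first case, we find

$$
-\frac12\frac{dQ_*^2}{dw}=
\begin{cases}
(p^2r+m^2M)\Big(1+\dfrac{2E}{\kappa}+\dfrac{p^2}{\kappa^2}\Big)^{3/2}, & w<w_*,\\[8pt]
E^2M^4/w^3, & w\ge w_* .
\end{cases} \tag{26}
$$

Both $Q_*$ and this derivative are continuous at $w_*$, where $r=M$ and $\kappa=E$. The first expression increases with $r$, because $\kappa$ does not, and so it decreases with $w$. The second expression also decreases with $w$. Hence $Q_*^2$ is convex.

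Since $w=b\sin\chi$ has zero mean, Jensen's inequality gives $\frac12\int_0^{2\pi}Q_*^2\,d\chi\ge\pi l_*^2$. We conclude that

$$
\boxed{\ \pi l_*^2(E)<p^2\,\sigma(E,\theta)\le\pi l_0^2(E).\ } \tag{27}
$$

Equality on the right holds only for Schwarzschild. The left bound is approached for $a=0$, $|q|\to M$. For photons and for slow particles, respectively, Eq. (27) gives

$$
16<\frac{\sigma}{\pi M^2}\le27,\qquad\qquad \frac{11+5\sqrt5}{2}\le\lim_{v\to0}\frac{v^2\sigma}{\pi M^2}\le16 . \tag{28}
$$

## VII. Mean energy and specific entropy for general distributions

From here on $m>0$.

### A. Selection of low energies

For a positive weight $W(E)$, write

$$
\langle g\rangle_W=\frac{\int_m^\infty gWF\,dE}{\int_m^\infty WF\,dE}.
$$

By Eq. (8), $\langle\cdot\rangle_{\rm acc}$ has weight $\bar{\mathcal A}$ and $\langle\cdot\rangle_\infty$ has weight $Ep$. In particular, $\langle E\rangle_{\rm acc}=\dot E/\dot N$ and $\langle s\rangle_{\rm acc}=\dot S/\dot N$.

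We use Chebyshev's covariance argument. Let $C=W_1/W_2$, and let $dP$ be the probability measure proportional to $W_2F\,dE$. Then

$$
\langle g\rangle_{W_1}-\langle g\rangle_{W_2}=\frac1{2\langle C\rangle_{W_2}}\iint[g(E)-g(E')]\,[C(E)-C(E')]\,dP\,dP' . \tag{29}
$$

This is negative whenever $g$ increases strictly and $C$ decreases strictly.

Since $d\ln(E+p)/dE=1/p$, Eq. (20) shows that $E^2/\bar{\mathcal A}$ and $\bar{\mathcal A}/(E+p)^2$ decrease strictly. So does $(E+p)^2/(Ep)=2+v+1/v$. For every strictly increasing $g$, it follows that

$$
\langle g\rangle_{E^2}<\langle g\rangle_{\rm acc}<\langle g\rangle_{(E+p)^2}<\langle g\rangle_\infty . \tag{30}
$$

None of these bounds depends on the black hole. Taking $g=E$ and $g=s$ gives

$$
\boxed{\ \langle E\rangle_{\rm acc}<\langle E\rangle_\infty,\qquad \langle s\rangle_{\rm acc}<\langle s\rangle_\infty .\ } \tag{31}
$$

The first inequality holds for every $F$. The second holds for all three statistics in Eq. (5), at every $T$ and $\mu$.

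### B. The largest possible reduction of kinetic energy

Suppose that $\ln F$ is concave, as it is for Fermi–Dirac and Maxwell–Jüttner statistics. Let $k=E-m$, and define

$$
G(k)=E^2F,\qquad I_j=\int_0^\infty k^jG\,dk .
$$

Then $\ln G$ is concave. The ratio $Ep/(E^2\sqrt k)=\sqrt{E+m}/E$ decreases strictly, so Eqs. (29) and (30) give

$$
\langle k\rangle_\infty<\frac{I_{3/2}}{I_{1/2}},\qquad \langle k\rangle_{\rm acc}>\frac{I_1}{I_0}\equiv k_0 . \tag{32}
$$

We now need $I_{3/2}/I_{1/2}\le\frac32k_0$. This is a classical moment inequality for log-concave functions [17], and we recall its short proof.

The function $G_0=(I_0/k_0)e^{-k/k_0}$ has the same moments $I_0$ and $I_1$ as $G$. Unless $G=G_0$, the difference $G-G_0$ must therefore change sign at least twice. Since $\ln(G/G_0)$ is concave, the signs are $-,+,-$, with changes at two points $k_1<k_2$.

For a convex function $\phi$, let $\ell$ be the affine function that agrees with $\phi$ at $k_1$ and $k_2$. Then $(\phi-\ell)(G-G_0)\le0$, so $\int\phi\,G\,dk\le\int\phi\,G_0\,dk$. The choices $\phi=k^{3/2}$ and $\phi=-k^{1/2}$ give

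$$
\frac{I_{3/2}}{I_{1/2}}\le\frac{\Gamma(5/2)}{\Gamma(3/2)}\,k_0=\frac32k_0 .
$$

Together with Eqs. (31) and (32), this proves

$$
\boxed{\ \frac23<\frac{\langle E-m\rangle_{\rm acc}}{\langle E-m\rangle_\infty}<1 .\ } \tag{33}
$$

Section VIII shows that both constants are optimal.

The lower bound fails for bosons. As $\mu\to m$ at fixed $T$, the rate $\dot N$ diverges logarithmically, because $\bar{\mathcal A}$ has a positive limit at $E=m$. The integral $\int k\bar{\mathcal A}F\,dE$ stays bounded, and $\langle k\rangle_\infty$ has a positive limit. The ratio in Eq. (33) then tends to zero.

## VIII. The Maxwell–Jüttner distribution at arbitrary temperature

### A. The energy and entropy deficits

Let $\varepsilon=0$, $z=m/k_BT$ and $Z=z^2+2z+2$. The two outer averages in Eq. (30) are

$$
\frac{\langle E\rangle_\infty}{m}=\frac3z+\beta(z),\qquad \frac{\langle E\rangle_{E^2}}{m}=\frac3z+\frac{z^2}{Z},
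$$

where $\beta=K_1/K_2$ is a ratio of modified Bessel functions. The second formula follows from $\int_1^\infty x^2e^{-zx}dx=e^{-z}Z/z^3$.

By Eq. (6), the two normalized deficits in Eq. (1) are equal. Call their common value $\delta$. Equation (30) gives

$$
0<\delta<z\Big[\frac{K_1(z)}{K_2(z)}-\frac{z^2}{z^2+2z+2}\Big]. \tag{34}
$$

To prove $\delta<\frac12$, it suffices to show that $\beta<\psi$, where $\psi=1/(2z)+z^2/Z$. We use a Riccati comparison, a standard method for Bessel ratios [18]. The recurrences $K_1'=-K_2+K_1/z$ and $K_2'=-K_1-2K_2/z$ give

$$
\beta'=\beta^2+\frac{3\beta}{z}-1 .
$$

For $y=z^2/Z$, direct substitution gives $y^2+3y/z-1-y'=-(z+2)/Z$. Hence

$$
\psi^2+\frac{3\psi}{z}-1-\psi'=\frac{9}{4z^2}-\frac2Z>0 .
$$

The difference $h=\beta-\psi$ therefore satisfies

$$
h'>\Big(\beta+\psi+\frac3z\Big)h .
$$

If $h(z_0)\ge0$ for some $z_0$, then $h$ is positive and increasing for all $z>z_0$. This is impossible, because $\beta$ and $\psi$ both tend to $1$ as $z\to\infty$. Thus $h<0$ everywhere, and at every temperature

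$$
\boxed{\ 0<\langle E\rangle_\infty-\langle E\rangle_{\rm acc}<\tfrac12k_BT,\qquad 0<\langle s\rangle_\infty-\langle s\rangle_{\rm acc}<\tfrac12k_B .\ } \tag{35}
$$

This proves Eq. (1).

### B. Limiting cases

As $z\to0$, Eq. (34) gives $\delta\to0$. Since $\langle k\rangle_\infty\sim3k_BT$, the ratio in Eq. (33) tends to $1$.

For low temperatures, an integration by parts gives

$$
\langle k\rangle_{\rm acc}=k_BT\Big[1+\Big\langle k\,\frac{d\ln\bar{\mathcal A}}{dE}\Big\rangle_{\rm acc}\Big].
$$

By Eq. (20), the logarithmic derivative lies between $0$ and $6/m$. For $z>6$ this yields

$$
m+k_BT<\langle E\rangle_{\rm acc}<m+\frac{k_BT}{1-6k_BT/m}. \tag{36}
$$

The value $m+k_BT$ found in Ref. [7] therefore holds for the whole subextremal Kerr–Newman family, with an error bound uniform in spin and charge.

Since $\langle k\rangle_\infty=\frac32k_BT\,[1+O(1/z)]$, we have $\delta\to\frac12$ as $z\to\infty$, and the ratio in Eq. (33) tends to $\frac23$. All constants in Eqs. (33) and (35) are thus optimal, even for a fixed black hole.

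Our limiting entropy deficit $k_B/2$ differs from the value $3k_B/2$ of Ref. [7]. There the entropy flux is computed from $-f\ln f$, which gives $k_B(-\ln A+z+1)$ per captured particle. It is compared with the reservoir value $k_B(-\ln A+z+\frac52)$, which belongs to the convention $f-f\ln f$. The two conventions differ by $k_B$ per particle. Either one, applied to both populations, gives $k_B/2$.

## IX. Conclusion and discussion

Every subextremal Kerr–Newman black hole preferentially captures the low-energy particles of an isotropic gas of massive neutral particles. Equation (20) gives the reason: the capture rate per unit density, $\sigma v=\mathcal A/(Ep)$, decreases strictly with energy. For a Maxwell–Jüttner gas, the deficit per particle stays below $k_BT/2$ in energy and $k_B/2$ in entropy, and approaches these values in the cold limit. For this gas and for fermions, the mean kinetic energy is reduced by less than one third. A Bose gas near condensation obeys no such limit.

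The identity (17) also proves the trends with spin and charge found perturbatively and numerically in Refs. [11–14]. Equations (23), (25) and (27) hold beam by beam, so they apply to any superposition of uniform beams. This includes the reservoir seen by a black hole in uniform motion. In the quasistationary approximation $\dot M=\dot E$, Eq. (25) then gives

$$
-\frac{d\ln(a/M)}{d\ln M}=2-\frac{\dot J}{a\dot E}>2 ,
$$

unless all particles arrive along the axis.

We have assumed neutral test particles and a reservoir at infinity. For charged particles, Eq. (11) acquires an electrostatic term, and we make no claim about that case.
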